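\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Line queries among triangles]{Line queries among triangles:\\
 the optimal trade-off between storage and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much storage is needed to report the triangles in $\R^3$ that a
query line meets. For $n$ triangles and query time $Q$ plus the size of the output,
the answer on a pointer machine is $\max\{n^4/Q^5,\,n^{5/2}/Q^2,\,n\}$, up to
arbitrarily small powers of $n$. Thus the trade-off of Ezra and Sharir is optimal
over its whole range. We also find the optimal trade-off for $(d{-}1)$-simplices in
general position in $\R^d$. Attaining it gives faster ray shooting for every $d\ge4$.
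\end{abstract}
\maketitle

\section*{Introduction}

The basic question in a visibility computation is which triangles of a scene lie on a
given line of sight. The answer changes when the line crosses an edge, and so the
classes of lines with a common answer have their corners at lines tangent to four
triangles. Br\"onnimann, Devillers, Lazard, and Sottile~\cite{BDLS} showed that four
triangles in general position can have 62 such tangents and have at most 162.
A scene of $n$ triangles may have on the order of $n^4$ of them, which is too many to
store. We ask how much must be stored if each line of sight is to be handled within a
given time.

The classical answer~\cite{Pe,AM} treats lines as points of a four-dimensional space.
It gives query time $Q$ with storage about $(n/Q)^4$. Ezra and Sharir~\cite{ES3}
improved this for ray shooting and related queries, to about $n^4/Q^5$ for
$Q\le n^{1/2}$ and $n^{5/2}/Q^2$ for $n^{1/2}\le Q\le n^{3/4}$. The
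paper~\cite{AAEKS} extended their method to curved queries and flat objects, and the
paper~\cite{ES4} to tetrahedra in $\R^4$. In the other direction, Afshani and
Cheng~\cite{AC} proved that reporting in time $n^{o(1)}$ needs storage $n^{4-o(1)}$,
and storage $n^{2d-2-o(1)}$ in $\R^d$. This settles one end of the trade-off. We
settle all of it, in every dimension.

Fix $d\ge3$. A \emph{simplex} will be the convex hull of $d$ affinely independent
points of $\R^d$, and a \emph{scene} is a set of $n$ simplices. A scene is in
\emph{general position} if the coordinates of its vertices are algebraically
independent over $\mathbb{Q}$. We write $k$ for the number of simplices met by a query.

We use the pointer machine model of~\cite{Ch90,CR}. A data structure is a rooted
directed graph of out-degree at most two, each node of which carries at most one
simplex. Its \emph{size} is its number of nodes. A query explores a subtree containing
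the root and a node for each simplex to be reported. In our lower bounds, the time is
just the number of nodes explored. In our upper bounds all the work of a query is
charged, with the usual unit cost for an operation on semialgebraic sets of bounded
complexity. We do not consider preprocessing time.

Our main result concerns triangles.

\begin{theorem}\label{T:three}
 Let $0<\kappa\le1$. Consider the exponents $\sigma$ such that every scene of $n$
 triangles in general position in $\R^3$ has a data structure of size $O(n^\sigma)$
 reporting the triangles met by a line in time $O(n^\kappa+k)$. Their infimum is
 \[
   \max\{\,4-5\kappa,\ \tfrac52-2\kappa,\ 1\,\}\,.
 \]
\end{theorem}

In particular, near-linear storage forces query time $n^{3/4-o(1)}$, and query time
$n^{1/2}$ forces storage $n^{3/2-o(1)}$. Theorem~\ref{T:three} is the case $d=3$ of the
next two theorems. For $0\le\kappa\le1$, set
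\[
  \sigma_d(\kappa)\ :=\
  \max\Bigl\{\,2d-2-(3d-4)\kappa,\ \ d-d\kappa,\ \ 3-\tfrac1{d-1}-2\kappa,\ \ 1\,\Bigr\}\,.
\]
When $d=3$, the second term is a convex combination of the first and third and may be
dropped.

\begin{theorem}\label{T:lower}
 Let $\delta>0$. There are scenes in general position in $\R^d$ for which reporting the
 simplices met by a line in time $O(n^\kappa+k)$ requires size
 $\Omega(n^{\sigma_d(\kappa)-\delta})$. If $\kappa\le\frac{d-2}{d-1}$, then their
 simplices may be taken to be disjoint.
\end{theorem}

The scenes consist of thin random simplices. The main point is a sharp bound on the
measure of the common transversals to any group of them.

\begin{theorem}\label{T:upper}
 Let $\delta>0$. Every scene in general position in $\R^d$ has a data structure of size
 $O(n^{\sigma_d(\kappa)+\delta})$ which reports the simplices met by a line or segment
 in time $O(n^{\kappa+\delta}+k)$ and counts them in time $O(n^{\kappa+\delta})$.
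 It also finds the first simplex hit by a ray in expected time $O(n^{\kappa+\delta})$.
\end{theorem}

For $d=3$ these are the exponents of~\cite{ES3}. For $d=4$ they agree with those
of~\cite{ES4} when $\kappa\le\frac12$ and are better when $\frac12<\kappa<\frac56$.
For example, storage $n^{4/3}$ gives query time $n^{2/3}$ instead of $n^{13/18}$.
For $d\ge5$ we know of no earlier improvement on the classical bound $(n/Q)^{2d-2}$.
There, query time $n^{1/2}$ now takes storage $n^{d/2}$ instead of $n^{d-1}$.

The same arguments settle the other standard model, the semigroup model
of~\cite{Ch89}. Here one stores a family of subsets of the scene, called
\emph{generators}. The \emph{cost} of a line is the least number of generators whose
union is the set of simplices it meets. Set
$\sigma'_d(\kappa):=\max\{2d-2-(3d-4)\kappa,\ d-d\kappa,\ 1\}$.

\begin{theorem}\label{T:sums}
 Let $\delta>0$. There are scenes of disjoint simplices in general position for which
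 cost $O(n^\kappa)$ requires $\Omega(n^{\sigma'_d(\kappa)-\delta})$ generators.
 For every scene in general position, $O(n^{\sigma'_d(\kappa)+\delta})$ generators
 achieve cost $O(n^{\kappa+\delta})$, using only disjoint unions.
\end{theorem}

Like earlier lower bounds in these models, ours concern the set of all simplices met.
We claim no lower bound for finding only the first one.

Sections~\ref{S:volume} and~\ref{S:construction} prepare the lower bounds, which are
proved in Section~\ref{S:lower}. Sections~\ref{S:canonical} and~\ref{S:orientation}
prepare the upper bounds, which are proved in Section~\ref{S:upper}. Implied constants
may depend on $d$, $\kappa$, and $\delta$.

\section{A volume inequality}\label{S:volume}

Let $\mathcal{B}$ be the space of functions
\[
   F(t,m)\ =\ A(m)+tB(m)\,,\qquad (t,m)\in\R\times\R^{d-2}\,,
\]
where $A$ and $B$ are affine. Let $\mathcal{A}\subset\mathcal{B}$ consist of those with
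$B$ constant. Their coefficients identify $\mathcal{B}$ with $\R^{2d-2}$ and
$\mathcal{A}$ with $\R^d$. We write $\vol$ for Lebesgue measure in the space at hand.

\begin{lemma}\label{L:volume}
 Let $P\subset[0,1]^{d-1}\times\R$ be compact, and let $\Phi$ be a compact subset of
 $\mathcal{B}$ or of $\mathcal{A}$. Suppose that $|c-F(t,m)|\le\eta$ for all
 $(t,m,c)\in P$ and $F\in\Phi$. Then
 \begin{enumerate}
  \item[$(a)$] $(\vol P)^{d-1}\vol\Phi=O(\eta^{3d-3})$ in the case of $\mathcal{B}$, and
  \item[$(b)$] $\vol P\,\vol\Phi=O(\eta^{d+1})$ in the case of $\mathcal{A}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 We may assume that both volumes are positive. Let $E$ be the projection of $P$ to
 $[0,1]^{d-1}$. As $P$ lies within $\eta$ of a graph, $\vol P\le2\eta\vol E$. Also,
 evaluation at any list of points of $E$ maps $\Phi$ into a cube of side $2\eta$.

 A compact set $K\subset\R^j$ of positive volume contains points $m_0,\dots,m_j$ with
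 \begin{equation}\label{E:det}
   |\det(m_1-m_0,\dots,m_j-m_0)|\ \ge\ 2^{-j}\vol K\,.
 \end{equation}
 Indeed, if the points maximize the left side, then by Cramer's rule every point of $K$
 has the form $m_0+\sum s_i(m_i-m_0)$ with all $|s_i|\le1$. Evaluation at $d$ such
 points of $E$ is a linear map $\mathcal{A}\to\R^d$ with determinant $\Omega(\vol E)$.
 Thus $\vol E\,\vol\Phi=O(\eta^d)$, which proves $(b)$.

 For $(a)$, let $f(t)\le1$ be the $(d{-}2)$-dimensional volume of the slice of $E$ at
 $t$. Suppose that $f(t)$ and $f(t')$ are positive, and choose $d-1$ points in each of
 these two slices by~\eqref{E:det}. Evaluation at these $2d-2$ points first sends
 $(A,B)$ to $(A+tB,A+t'B)$ and then evaluates each of these two affine functions at
 $d-1$ points. Its determinant is therefore $\Omega(|t-t'|^{d-1}f(t)f(t'))$ in absolute
 value. Hence
 \[
   |t-t'|^{d-1}f(t)f(t')\ \le\ \lambda^{d-1}\,,
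   \qquad\mbox{where}\quad \lambda^{d-1}=O(\eta^{2d-2}/\vol\Phi)\,.
 \]
 Raise this to the power $2/(d-1)\le1$. Since $f\le1$, we obtain
 $|t-t'|^2f(t)f(t')\le\lambda^2$ for all $t,t'$.

 Choose $t_0$ with $M:=f(t_0)\ge\frac12\sup f$. Use the bound $f(t)\le2M$ when
 $|t-t_0|\le\lambda/M$, and the bound $f(t)\le\lambda^2/(M|t-t_0|^2)$ otherwise. This
 gives $\vol E=\int f\le4\lambda+2\lambda$. Thus $\vol P\le12\eta\lambda$, which
 proves $(a)$.
\end{proof}

\section{A construction with few common transversals}\label{S:construction}

We use three instances, one for each of the first three terms of $\sigma_d$. Each has a
space $X$ of objects, a space $Y$ of queries, and two exponents $\gamma$ and $\theta$.
These are given in Table~\ref{TA:instances}.
\begin{table}[htb]
 \begin{tabular}{|c||c|c|c|c|}\hline
  Instance&Objects&Queries&$\gamma$&$\theta$\\\hline
  I  &points $(t,m,c)$&$F\in\mathcal{B}$&$3d-3$&$d-1$\\\hline
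  II &points $(t,m,c)$&$F\in\mathcal{A}$&$d+1$&$1$\\\hline
  III&$F\in\mathcal{B}$&points $(t,m,c)$&$3$&$1/(d-1)$\\\hline
 \end{tabular}\medskip
 \caption{The three instances}\label{TA:instances}
\end{table}

Every coordinate of a query ranges over $[0,1]$, so that $\vol Y=1$. The same holds for
objects, except that the coordinate $c$ of a point, or the constant term of a function,
ranges over $[-2d,2d]$. Let $\mu$ be the uniform probability measure on $X$, and note
that $\mu\le\vol$.

Write $\langle x,y\rangle:=c-F(t,m)$ for an object $x$ and a query $y$. This is an inner
product in $\R^N$ with $N=2d-1$. For this, represent a point by the vector
$(c,1,m,t,tm)$, and a function by $1$ followed by the negatives of its coefficients.
Integrating over the long coordinate shows that for all $y\in Y$ and $0<\eps\le1$,
\begin{equation}\label{E:prob}
   \mu\{x\in X\mid |\langle x,y\rangle|\le\eps\}\ =\ \eps/(2d)\,.
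\end{equation}

We now turn objects into simplices and queries into lines. Fix a simplex
$\Sigma\subset\R^{d-2}\times\R$ whose interior contains $[0,2]^{d-2}\times[-1,1]$, and a
constant $C_0$ which exceeds the absolute value of the last coordinate on $\Sigma$. Use
coordinates $(u,w,z)\in\R^{d-2}\times\R\times\R$ for $\R^d$.

In Instances I and II, the object $(t,m,c)$ and the query
$F=a_0+a\cdot m+t(b_0+b\cdot m)$ become
\[
  \bigl\{z=t,\ \ \bigl(u,\tfrac{w+m\cdot u-c}{\eps}\bigr)\in\Sigma\bigr\}
  \qquad\mbox{and}\qquad \{u=a+zb,\ \ w=a_0+zb_0\}\,.
\]
The line crosses the hyperplane $z=t$ at a point with $u\in[0,2]^{d-2}$ and
$w+m\cdot u=F(t,m)$. In Instance III, the object $F=A+tB$ and the query $(t,m,c)$ become
\[
  \bigl\{z=B(u),\ \ \bigl(u,\tfrac{w-A(u)}{\eps}\bigr)\in\Sigma\bigr\}
  \qquad\mbox{and}\qquad \{u=m,\ \ w+tz=c\}\,.
\]
The line crosses the hyperplane $z=B(u)$ at a point with $u=m$ and $w-A(u)=c-F(t,m)$.
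Thus in all three instances,
\begin{enumerate}
 \item[(A)] the line $y$ meets the simplex $x$ if $|\langle x,y\rangle|\le\eps$, and
 \item[(B)] it misses the simplex $x$ if $|\langle x,y\rangle|\ge C_0\eps$.
\end{enumerate}
The crossing in (A) is transverse and in the relative interior of the simplex. As $Y$ is
compact, both properties survive a sufficiently small perturbation of the vertices.

\begin{lemma}\label{L:scene}
 Let $0<\delta<1$ and $\alpha:=\lceil2(N+2)/\delta\rceil$. For $n$ large and
 $n^{\delta-1}\le\eps\le1$, each instance has a scene of $n$ simplices in general
 position with the following properties.
 \begin{enumerate}
  \item[$(a)$] The lines of $Y$ meeting at least $n\eps/(4d)$ simplices have measure at
     least $\frac12$.
  \item[$(b)$] For every set $G$ of at least $\alpha$ simplices, the lines of $Y$ meeting
     all members of $G$ have measure
     $O\bigl(\eps^\gamma(n^{1+\delta}/|G|)^\theta\bigr)$.
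 \end{enumerate}
 In Instances {\rm I} and {\rm II} the simplices are disjoint.
\end{lemma}

\begin{proof}
 Choose $n$ objects independently according to $\mu$. By~\eqref{E:prob} and Chebyshev's
 inequality, a fixed $y$ satisfies $|\langle x,y\rangle|\le\eps$ for at least
 $n\eps/(4d)$ of them, except with probability $O(n^{-\delta})$. Fubini's theorem,
 Markov's inequality, and (A) show that $(a)$ holds with probability $1-o(1)$.

 For a set $J$ of at most $N$ chosen objects, let $U_J\subset X$ consist of the objects
 whose vectors are combinations of the vectors of $J$ with coefficients in $[-1,1]$.
 For an integer $j$ with $\alpha/2\le j\le n$, call $(J,j)$ \emph{bad} if
 $\mu(U_J)\le2jn^{-1-\delta}$ and $U_J$ contains at least $j$ chosen objects outside $J$.
 Conditioning on the objects of $J$, this has probability at most
 \[
    \tbinom nj\,(2jn^{-1-\delta})^j\ \le\ (2en^{-\delta})^j\ =\ O(n^{-N-2})\,.
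 \]
 There are $O(n^{N+1})$ pairs $(J,j)$. We may thus fix a choice of objects for which $(a)$
 holds and no pair is bad. In Instances I and II we may also assume that the coordinates
 $t$ are distinct, so that the simplices are disjoint. Perturb the simplices into general
 position, preserving (A), (B), and disjointness.

 Suppose that $|G|\ge\alpha$. Among the subsets of $G$ whose vectors form a basis for the
 span of the vectors of $G$, let $J$ span a parallelepiped of largest volume. Then
 $G\subset U_J$ by Cramer's rule. Put $j:=\lceil|G|/2\rceil$, which is at most $|G|-N$.
 Since $(J,j)$ is not bad,
 \[
    \vol U_J\ \ge\ \mu(U_J)\ >\ |G|\,n^{-1-\delta}\,.
 \]
 By (B), the lines meeting all members of $G$ lie in the compact set $V$ of those $y\in Y$
 with $|\langle x,y\rangle|\le C_0\eps$ for all $x\in J$. By linearity,
 $|\langle x,y\rangle|\le NC_0\eps$ on $U_J\times V$. In each instance,
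 Lemma~\ref{L:volume} now states that $(\vol U_J)^\theta\vol V=O(\eps^\gamma)$. This
 proves $(b)$.
\end{proof}

\begin{remark}
 When $d=3$, the four points used to prove Lemma~\ref{L:volume}$(a)$ correspond in
 Instance I to four thin triangles, two in each of two horizontal planes. The determinant
 there bounds the measure of their common transversals. So the lower bound for $n$
 triangles rests on finding four among them with few transversals.
\end{remark}

\section{Lower bounds}\label{S:lower}

We pass from Lemma~\ref{L:scene} to data structures by the arguments of
Chazelle~\cite{Ch89,Ch90}, Chazelle and Rosenberg~\cite{CR}, and Afshani~\cite{Af}, which
we include for completeness. Instance II is their problem of slabs in $\R^d$, and the idea
of encoding line queries by slabs around polynomial graphs appears in~\cite{AC}. The
exponents from Instances I and III are the new part.

The bound $\Omega(n)$ is trivial in both models, so assume that $\kappa<1$ and
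$\delta<1-\kappa$. Take the scene of Lemma~\ref{L:scene} with $\eps:=n^{\kappa+\delta-1}$.
Call a line of $Y$ \emph{rich} if it meets at least $n\eps/(4d)$ simplices, and set
$v:=\eps^\gamma n^{(1+\delta)\theta}$. We will show that the storage $S$ satisfies
\begin{equation}\label{E:goal}
   S\ =\ \Omega(n\eps/v)\ =\ \Omega\bigl(n^{\gamma-\theta-(\gamma-1)\kappa-O(\delta)}\bigr)\,.
\end{equation}
For the three instances, $\gamma-\theta-(\gamma-1)\kappa$ gives the first three terms of
$\sigma_d(\kappa)$. Since $\delta$ is arbitrary, \eqref{E:goal} suffices. For
$\kappa\le\frac{d-2}{d-1}$ the maximum is attained by one of the first two terms, which
gives the assertion about disjoint simplices.

\begin{proof}[Proof of Theorem~$\ref{T:lower}$]
 A rich line has $k=\Omega(n^{\kappa+\delta})$, and so it explores a tree with at most
 $\beta k$ nodes, for some constant $\beta$. Mark one node of this tree for each simplex
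 met. A depth-first tour of the tree takes fewer than $2\beta k$ steps. Order the marked
 nodes by their first visits and form $\lfloor k/\alpha\rfloor\ge k/(2\alpha)$ consecutive
 groups of $\alpha$ nodes. Fewer than $k/(4\alpha)$ groups span more than
 $L:=8\beta\alpha$ steps of the tour. For each of the other groups, the highest node in
 its stretch of the tour reaches every member by a directed path of length at most $L$.

 Call a set of $\alpha$ nodes a \emph{cluster} if they carry distinct simplices and can
 all be reached from a single node in at most $L$ steps. There are at most
 $2^{(L+1)\alpha}S=O(S)$ clusters. We just showed that a rich line meets all the simplices
 of $\Omega(n\eps)$ different clusters. By Lemma~\ref{L:scene}, the rich lines have measure
 at least $\frac12$, while the lines meeting all the simplices of one cluster have measure
 $O(v)$. Integrating over $Y$ gives $Sv=\Omega(n\eps)$, which is~\eqref{E:goal}.
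\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~$\ref{T:sums}$]
 Use Instances I and II, where $\theta\ge1$. Among the generators used by a rich line,
 those with fewer than $\alpha$ members cover $O(n^\kappa)=o(n\eps)$ simplices. The others
 therefore have total cardinality $\Omega(n\eps)$. A line which uses a generator $G$ meets
 all its members. By Lemma~\ref{L:scene}$(b)$, if $|G|\ge\alpha$, then $|G|$ times the
 measure of these lines is $O(v|G|^{1-\theta})=O(v)$. Integrating over $Y$ again
 gives~\eqref{E:goal}.
\end{proof}

\section{Canonical subsets}\label{S:canonical}

We use two facts about the \emph{cells} of a nonzero polynomial $f$ on $\R^t$, which are
the connected components of $\{f\ne0\}$. In both, varieties are defined by boundedly many
equations of bounded degree, and the constants do not depend on $r$.
\begin{enumerate}
 \item[(P1)] Given $m$ varieties of codimension at least $c\ge1$, with repetitions allowed,
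   and $r\ge1$, there is a nonzero polynomial of degree at most $r$ each of whose cells
   meets $O(m/r^c)$ of them~\cite{Gu}.
 \item[(P2)] A variety of dimension $e$ meets $O(r^e)$ cells of a polynomial of degree at
   most $r$~\cite{ST}. In particular, there are $O(r^t)$ cells.
\end{enumerate}
We also use that quantifier elimination, cylindrical decomposition, and triangulation of
compact sets produce output of bounded complexity from semialgebraic input of bounded
complexity~\cite{BPR}.

Let $\omega(x,y)$ be a function of an object $x$ and a query $y$ which takes boundedly many
values, and let $\sigma\ge1$ and $\kappa\ge0$. We call $\omega$
\emph{$(\sigma,\kappa)$-decomposable} if the following holds for every $\delta>0$. Any set
of $n$ objects has a family $\mathcal{C}$ of nonempty \emph{canonical subsets} and a search
structure of size $O(n^{\sigma+\delta})$. Given $y$, in time $O(n^{\kappa+\delta})$ the
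structure finds a partition $\mathcal{C}(y)\subset\mathcal{C}$ of the objects into sets on
which $\omega(\cdot,y)$ is constant, together with these constant values. Moreover,
\begin{equation}\label{E:sums}
  \sum_{C\in\mathcal{C}}|C|^\sigma=O(n^{\sigma+\delta})
  \qquad\mbox{and}\qquad
  \sum_{C\in\mathcal{C}(y)}|C|^\kappa=O(n^{\kappa+\delta})\,.
\end{equation}

This property persists when $\sigma$ or $\kappa$ is increased. If $\omega$ and $\omega'$
have it, then so does the pair $(\omega,\omega')$. To see this, attach a structure for
$\omega'$ to each canonical subset for $\omega$. By~\eqref{E:sums}, this only replaces
$\delta$ by $2\delta$. Thus boundedly many decomposable functions may be combined freely.

A \emph{splitting rule} with exponents $(\sigma,\kappa)$ does the following for every
$\rho\ge2$. To a set of $m\ge m_0(\rho)$ objects it assigns at most $C\rho^\sigma$ subsets,
its \emph{children}, each with at most $m/\rho$ objects. It also provides a test of
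complexity bounded in terms of $\rho$, by which a query selects at most $C\rho^\kappa$
children to \emph{visit}. Here $C$ is independent of $\rho$.

\begin{lemma}\label{L:tree}
 Let $(\sigma,\kappa)$ be a convex combination of the exponents of two splitting rules,
 and let $\delta>0$. Starting from $n$ objects, the rules give a tree of bounded degree
 and depth $O(\log n)$, with boundedly many objects at each leaf, such that
 \[
   \sum_{\nu}n_\nu^\sigma=O(n^{\sigma+\delta})
   \qquad\mbox{and}\qquad
   \sum_{\nu\ \mathrm{visited}}n_\nu^\kappa=O(n^{\kappa+\delta})
 \]
 for every query. Here $n_\nu\ge1$ is the number of objects at the node $\nu$.
\end{lemma}

\begin{proof}
 Let $\lambda$ be the weight of the first rule. Use one rule for each level, so that for
 every $\ell$ exactly $\lfloor\lambda\ell\rfloor$ of the first $\ell$ levels use the first
 rule. At depth $\ell\le\log_\rho n$ there are at most $C^\ell\rho^{\sigma\ell+O(1)}$
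 nodes, of which a query visits at most $C^\ell\rho^{\kappa\ell+O(1)}$. Each has at most
 $n/\rho^\ell$ objects. Now fix $\rho$ with $\log_\rho C<\delta$ and sum over $\ell$.
\end{proof}

Call $\omega$ \emph{simple} if its value is determined by boundedly many semialgebraic
relations $R_j(\varphi_j(x),\psi_j(y))$ of bounded complexity, where $\varphi_j(x)$ and
$\psi_j(y)$ lie in $\R^d$. The maps $\varphi_j$ are arbitrary, and the maps $\psi_j$ must
be computable in constant time. In particular, a simple function may consult a table of
bounded size which depends on $x$ alone or is computed in constant time from $y$ alone.

The next lemma is the known trade-off for semialgebraic range
searching~\cite{AMS,MP,AAEZ,AAEKS}. We prove it in the form that we need.

\begin{lemma}\label{L:simple}
 A simple function is $(\sigma,\kappa)$-decomposable whenever $\sigma\ge1$, $\kappa\ge0$,
 and $\sigma+d\kappa\ge d$.
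\end{lemma}

\begin{proof}
 We may assume that $(\sigma,\kappa)$ is a convex combination of $(1,1-\frac1d)$ and
 $(d,0)$. We treat relations between $\varphi\in\R^t$ and $\psi\in\R^{t'}$, where
 $t,t'\le d$, by induction on $t+t'$. The cases $t=0$ and $t'=0$ are trivial. As functions
 may be combined, it suffices to treat the sign of one polynomial $P(\varphi,\psi)$.

 For the first rule, apply (P1) to the points $\varphi$, with $r=O(\rho^{1/t})$. The
 children are the sets of points in the cells. A query visits the cells met by the
 hypersurface $P(\cdot,\psi)=0$, or no cell if this polynomial is identically zero. The
 sign is constant on each other cell, whose points form a canonical subset. By (P2), this
 rule has exponents $(1,1-\frac1d)$.

 For the second rule, apply (P1) to the hypersurfaces $P(\varphi,\cdot)=0$, with
 $r=O(\rho)$, omitting those $\varphi$ for which this polynomial is identically zero. The
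 child of a cell consists of the objects whose hypersurfaces meet it. The other objects
 form at most three canonical subsets, according to their sign on the cell. A query visits
 the cell containing it. This rule has exponents $(d,0)$.

 There remain the points $\varphi$ on the zero set of the partitioning polynomial in the
 first rule, and the queries $\psi$ on it in the second. A cylindrical decomposition splits
 this zero set into boundedly many pieces, on each of which one coordinate is a
 semialgebraic function of the others. Each piece is handled by the induction hypothesis,
 which adds boundedly many auxiliary structures to each node. Summing over the tree of
 Lemma~\ref{L:tree} gives the required bounds.
\end{proof}

\section{The orientation of a line and a flat}\label{S:orientation}

Let $X_1,\dots,X_d$ be coordinates for $\R^d$. In this section an object
$x\in\R^{2d-2}$ is a flat $\{g=h=0\}$ of codimension two, where
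\[
   h\ =\ X_1+h_0+\sum_{i\ge3}h_iX_i
   \qquad\mbox{and}\qquad
   g\ =\ X_2+g_0+\sum_{i\ge3}g_iX_i\,.
\]
A query $y\in\R^{2d-2}$ is the line through the point $a=(a_1,\dots,a_{d-1},0)$ with
direction $b=(b_1,\dots,b_{d-1},1)$. An affine function is evaluated at the direction $b$
through its linear part. The \emph{orientation} of the pair is the sign of
\[
   \Delta(x,y)\ :=\ h(a)g(b)-g(a)h(b)\,.
\]
The monomials $h_0g_d$ and $a_1b_2$ show that $\Delta(\cdot,y)$ and $\Delta(x,\cdot)$ are
never identically zero.

We consider only sets of objects whose coordinates are algebraically independent. Then
\emph{a hypersurface of bounded degree contains boundedly many objects}. Indeed, if $M$
is the number of monomials up to that degree, then the determinant of their values at $M$
objects is a nonzero integer polynomial in the coordinates, and so it does not vanish.

\begin{lemma}\label{L:orientation}
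 On such sets of objects, the orientation is $(\sigma_d(\kappa),\kappa)$-decomposable for
 every $0\le\kappa\le1$.
\end{lemma}

We prove this by partitioning four different spaces. Partitioning $\R^d$ itself is the idea
of Ezra and Sharir~\cite{ES3}, and the use of a cylindrical decomposition to reduce the
number of parameters comes from~\cite{AAEKS}. To these we add a partition of the dual
space, and a topological argument which works in both spaces and in all dimensions.

\subsection{Four splitting rules}
The \emph{dual space} is the $d$-dimensional affine space of affine functions $\phi$ whose
coefficient of $X_1$ is $1$. There, the object $x$ gives the line $\{h+sg\mid s\in\R\}$.
The query $y$ gives the set $\{\phi\mid\phi(b)=\phi(a)=0\}$, which is empty or a flat of
codimension two. Thus lines and flats have exchanged roles.

Table~\ref{TA:rules} lists four spaces. In each, an object gives a variety $D(x)$ and a
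query gives a variety $E(y)$.
\begin{table}[htb]
 \renewcommand{\arraystretch}{1.3}
 \begin{tabular}{|c||c|c|c|c|}\hline
  Rule&Space&$D(x)$&$E(y)$&$(\sigma,\kappa)$\\\hline
  1&objects&$\{x\}$&$\Delta(\cdot,y)=0$&$(1,\,1-\frac1{2d-2})$\\\hline
  2&dual space&line&flat&$(\frac d{d-1},\,\frac{d-2}{d-1})$\\\hline
  3&$\R^d$&flat&line&$(\frac d2,\,\frac12)$\\\hline
  4&queries&$\Delta(x,\cdot)=0$&$\{y\}$&$(2d-2,\,0)$\\\hline
 \end{tabular}\medskip
 \caption{The four splitting rules}\label{TA:rules}
\end{table}

\begin{lemma}\label{L:rules}
 Each row of Table~$\ref{TA:rules}$ gives a splitting rule with the exponents listed. The
 rule partitions its space into connected semialgebraic parts. The child of a part
 consists of the objects $x$ for which $D(x)$ meets it, and $y$ visits this child if
 $E(y)$ meets the part.
\end{lemma}

\begin{proof}
 Let $t$ be the dimension of the space, $c$ the codimension of $D(x)$, and $e$ the
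 dimension of $E(y)$. The exponents listed are $(t/c,e/c)$. Apply (P1) to the $m$
 varieties $D(x)$, with $r=O(\rho^{1/c})$. This gives a polynomial $f$ each of whose
 cells meets at most $m/(2\rho)$ of them.

 We distribute the zero set of $f$ among the cells. Choose a vector $w$ on which the form
 of top degree in $f$ does not vanish. For a cell $\tau$, let $\tau^+$ be the set of points
 $z$ such that $z+sw\in\tau$ for all sufficiently small $s>0$. These parts partition the
 space. They are connected, as $\tau\subset\tau^+\subset\overline\tau$. If $E(y)$ meets
 certain parts, then for small $s>0$ its translate by $sw$ meets the corresponding cells.
 By (P2), there are $O(r^t)$ parts and $E(y)$ meets $O(r^e)$ of them.

 It remains to count the objects $x$ for which $D(x)$ meets $\overline\tau$ but not $\tau$.
 Let $W\subset\R^{2d-2}$ be the set of all $x'$ such that $D(x')$ meets $\tau$. Then $x$ is
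 in the closure of $W$. For Rules 1, 2, and 3, translate $D(x)$ slightly. For Rule 4, take
 $y\in D(x)\cap\overline\tau$, choose a projective transformation near the identity which
 carries the line $y$ to a line in $\tau$, and apply it to the flat $x$. This preserves the
 equation $\Delta=0$, which says that the line and the flat meet in projective space.

 Now $\overline W\setminus W$ has dimension less than $2d-2$ and complexity bounded in
 terms of $\rho$. It lies in a hypersurface of bounded degree, and so it contains boundedly
 many objects. For $m\ge m_0(\rho)$, each child therefore has at most $m/\rho$ objects.
\end{proof}

\subsection{Parts which the flat avoids}
If $g(b)=0$, then $\Delta=-g(a)h(b)$, and the orientation of these pairs is a simple
function. Suppose that $g(b)\ne0$ and define the \emph{crossing points}
\[
   p\ :=\ a-\frac{g(a)}{g(b)}\,b
   \qquad\mbox{and}\qquad
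   p^*\ :=\ h-\frac{h(b)}{g(b)}\,g\,.
\]
These are the point of the query line where $g=0$ and the point of the dual line where
$\phi(b)=0$. They satisfy
\begin{equation}\label{E:cross}
   h(p)\ =\ p^*(a)\ =\ \Delta/g(b)\,.
\end{equation}

\begin{lemma}\label{L:wide}
 Let $\tau\subset\R^d$ be a semialgebraic set of bounded complexity. There is a simple
 function which tells whether $p\in\tau$, and which gives the sign of $h(p)$ whenever
 $p\in\tau$ and the flat $\{g=h=0\}$ avoids $\tau$. The same holds in the dual space for
 $p^*$, the sign of $p^*(a)$, and the flat $\{\phi(b)=\phi(a)=0\}$.
\end{lemma}

\begin{proof}
 Identify $\R^d$ by central projection with an open hemisphere. Its closure $H$ is
 parametrized by the unit ball of $\R^d$. The functions $g$ and $h$ become linear forms on
 $H$ with the same signs as before. Triangulate $H$ semialgebraically so that $\tau$ is a
 union of open faces. Boundedly many breakpoints, among which we count the two ends at
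 infinity, cut the query line into open arcs that each lie in one open face. The signs of
 $g$ at the breakpoints are simple functions. They locate $p$ and so tell whether
 $p\in\tau$. If $p$ is a breakpoint, then the sign of $h$ there is also simple.

 Otherwise $p$ lies on an open arc within an open face $\pi\subset\tau$. The ends $u^+$ and
 $u^-$ of this arc lie in $\overline\pi$, and we label them so that $g(u^+)>0>g(u^-)$. Take
 a cylindrical decomposition of the space of pairs $(g,u)$, with the coordinates of $g$
 first, adapted to the two sets $\{u\in\overline\pi,\ \pm g(u)>0\}$. The fiber of each cell
 over a fixed $g$ is path-connected. The cells containing $(g,u^+)$ and $(g,u^-)$ are
 simple functions, as $g$ and $u^\pm$ have at most $d$ coordinates each.

 We claim that, for fixed $g$ and $h$ whose flat avoids $\tau$, the face $\pi$ and these
 two cells determine the sign of $h(p)$. Suppose that a second line has the same face and
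 cells, with crossing point $\tilde p$ and ends $\tilde u^\pm$. Join $u^+$ to $\tilde u^+$
 by a path in $\overline\pi\cap\{g>0\}$, and $u^-$ to $\tilde u^-$ by a path in
 $\overline\pi\cap\{g<0\}$. With the two arcs, these paths form a loop in
 \[
    K\ :=\ \overline\pi\setminus\{g=h=0\}\,.
 \]
 The loop goes from $p$ to $\tilde p$ with $g\ge0$ and returns with $g\le0$. If $h(p)$ and
 $h(\tilde p)$ had opposite signs, then its image under
 $(g,h)\colon K\to\R^2\setminus\{0\}$ would wind once around the origin. But
 $\pi\subset K\subset\overline\pi$, so the triangulation identifies $K$ with a star-shaped
 set, in which every loop is contractible. This proves the claim.

 The sign may therefore be read from a table of bounded size which depends only on $g$ and
 $h$. This table is a semialgebraic function of $(g,h)$, and the breakpoints are
 semialgebraic functions of the line, so both can be computed in constant time. Hence it
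 does not matter which of the two is the query. The same proof applies in the dual space,
 with $\phi\mapsto\phi(b)$ and $\phi\mapsto\phi(a)$ in place of $g$ and $h$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:orientation}}
We may assume that $\kappa\le1-\frac1{2d-2}$, since $\sigma_d=1$ from there on. In this
range the points $(\sigma_d(\kappa),\kappa)$ trace the polygonal path through the four
pairs of Table~\ref{TA:rules}. Thus $(\sigma,\kappa):=(\sigma_d(\kappa),\kappa)$ is a convex
combination of two of them. Build the tree of Lemma~\ref{L:tree} for these two rules. As
$\sigma+d\kappa\ge d$, Lemma~\ref{L:simple} is available with the same exponents. We use it
once to handle all pairs with $g(b)=0$.

Every other pair $(x,y)$ follows a unique path down the tree. Define its \emph{location}
for Rules 1, 2, 3, and 4 to be $x$, $p^*$, $p$, and $y$, respectively. When the pair reaches
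an internal node, let $\tau$ be the part containing its location. If $D(x)$ and $E(y)$ both
meet $\tau$, then the pair passes to the child of $\tau$. Otherwise it \emph{stops}. It also
stops on reaching a leaf. A node reached by the pair contains $x$ and is visited by $y$.

For pairs reaching an internal node $\nu$, a simple function tells whether the pair stops
there and, if it does, gives its orientation. For Rules 1 and 4, stopping means that
$\Delta(\cdot,y)$ or $\Delta(x,\cdot)$, respectively, has no zero on the connected set
$\tau$. Its sign there is read from a table depending on $y$ alone or on $x$ alone. For
Rules 2 and 3, the line meets $\tau$ at the crossing point, so stopping means that the flat
avoids $\tau$. Then Lemma~\ref{L:wide}, equation~\eqref{E:cross}, and the sign of $g(b)$
give the orientation. At a leaf we evaluate $\Delta$ directly and use singletons as
canonical subsets.

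We must also recognize the pairs that reach $\nu$. Let $T_\nu\subset\R^d$ be the
intersection of the parts from Rule 3 on the path to $\nu$, and define $T^*_\nu$ in the dual
space in the same way from Rule 2. If $\nu$ contains $x$ and is visited by $y$, then the pair
reaches $\nu$ exactly when $p\in T_\nu$ and $p^*\in T^*_\nu$. Each of these two sets is an
intersection of $O(\log n)$ sets of bounded complexity, so it meets any line in $O(\log n)$
disjoint intervals. The query maintains its intervals as it descends the tree. Whether $p$
lies in a given interval is decided by the signs of $g(b)$ and of $g$ at the endpoints, and
so it is a simple function. The same holds for $p^*$.

For each node $\nu$ and each $j=O(\log n)$, take the objects of $\nu$ whose dual lines have
a $j$th interval in $T^*_\nu$. Build for them the structure of Lemma~\ref{L:simple} that
tests whether $g(b)\ne0$, whether $p^*$ lies in that interval, whether $p$ lies in an
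interval supplied by the query, and whether and with what orientation the pair stops. At
each node it visits, a query searches each of these structures with each of its intervals.
It keeps the canonical subsets that pass all the tests.

Every object with $g(b)\ne0$ is then returned exactly once, at the node where its pair
stops. The size and the first sum in~\eqref{E:sums} are
$O(\log n)\sum_\nu n_\nu^{\sigma+\delta}$. The query time and the second sum are
$O(\log^2n)\sum_{\nu\ \mathrm{visited}}n_\nu^{\kappa+\delta}$. By Lemma~\ref{L:tree}, these
are $O(n^{\sigma+3\delta})$ and $O(n^{\kappa+3\delta})$. \qed

\section{Upper bounds}\label{S:upper}

\begin{proof}[Proof of Theorem~$\ref{T:upper}$]
 By building $d$ structures with permuted coordinates, we may assume that the query line
 has the form used in Section~\ref{S:orientation}. Let $q_1,\dots,q_d$ be the vertices of a
 simplex. Regard points as vectors of $\R^{d+1}$ with extra coordinate $1$, and $b$ as a
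 vector with extra coordinate $0$. Set
 \[
   \lambda_j\ :=\ (-1)^j\det(a,b,q_1,\dots,q_{j-1},q_{j+1},\dots,q_d)\,.
 \]
 Suppose that no $\lambda_j$ vanishes. By Cramer's rule, the projective line meets the
 hyperplane of the simplex in the single point $\sum\lambda_jq_j$. The line thus meets the
 simplex exactly when the $\lambda_j$ all have the same sign. A segment of the line whose
 endpoints are off the hyperplane meets the simplex exactly when, in addition, the
 hyperplane separates these endpoints.

 Let $x_j$ be the flat spanned by the vertices other than $q_j$. As functions of $(a,b)$,
 both $\lambda_j$ and $\Delta(x_j,y)$ are nonzero alternating forms on the two-dimensional
 quotient of $\R^{d+1}$ by the span of these vertices. They therefore differ by a nonzero
 factor depending only on the simplex. For fixed $j$, the $n$ flats $x_j$ have algebraically
 independent coordinates. So Lemma~\ref{L:orientation} applies to the sign of each
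 $\lambda_j$. Lemma~\ref{L:simple} applies to the side of the hyperplane on which an
 endpoint lies. Hence the list of these $d+2$ signs is
 $(\sigma_d(\kappa),\kappa)$-decomposable.

 For any query, the simplices for which one of these signs is zero lie on a hypersurface of
 bounded degree in the space of simplices. By general position there are boundedly many of
 them, and we test them directly. We obtain the simplices met as a disjoint union of
 $O(n^{\kappa+\delta})$ canonical subsets and boundedly many single simplices. Store each
 canonical subset explicitly, with its cardinality. As $\sigma_d\ge1$, this takes space
 $O(n^{\sigma_d(\kappa)+\delta})$ by~\eqref{E:sums}. This proves the bounds for reporting
 and counting.

 To shoot a ray, first truncate it beyond a box containing the scene. Among the simplices
 which the resulting segment meets before its far endpoint, choose one uniformly at random.
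 This takes one query and $O(\log n)$ further steps if the canonical subsets are stored as
 balanced trees. Truncate the segment where it first meets the chosen simplex, and repeat
 until no candidate remains. Each round at least halves the expected number of candidates,
 so the expected number of rounds is $O(\log n)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~$\ref{T:sums}$]
 If $\kappa\le\frac12$, then $\sigma'_d(\kappa)=\sigma_d(\kappa)$, and we take as generators
 the singletons and the canonical subsets just constructed. If $\kappa>\frac12$, start from
 the canonical subsets for the exponents $(\frac d2,\frac12)$. Keep the singletons and the
 canonical subsets with at least $s:=n^{2\kappa-1}$ members. By~\eqref{E:sums}, the latter
 number $O(n^{d/2+\delta}/s^{d/2})=O(n^{d-d\kappa+\delta})$. In the answer to a query,
 replace each smaller canonical subset by its singletons. The cost is at most
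 $O(1)+s^{1/2}\sum_{C\in\mathcal{C}(y)}|C|^{1/2}=O(n^{\kappa+\delta})$.
\end{proof}

\begin{remark}
 For line queries, general position is not needed if only explored nodes or generators are
 counted. Given any scene, choose one line for each of the finitely many possible answers.
 Replace each simplex by a $d$-dimensional simplex containing it, with algebraically
 independent coordinates, and so close to it that these answers do not change. A line meets
 such a simplex exactly when it meets one of its $d+1$ facets, so the signs above, taken
 for all facets, determine the answer.
\end{remark}

\begin{remark}
 The simplices of Instance III intersect. For disjoint triangles in $\R^3$ and near-linear
 storage, Instance II and Theorem~\ref{T:upper} place the exponent of the reporting time
 between $\frac23$ and $\frac34$. We do not know its value.
\end{remark}

\end{document}
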